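\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dotimes}{\stackrel{\dagger}{\otimes}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
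\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title[Hodge modules and the Cayley identity]{Hodge modules on products of Grassmannians and the Cayley identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Transverse pairs of subspaces form an open set in a product of two complementary Grassmannians. Cautis, Dodd and Kamnitzer used categorical $\fsl_2$ actions to describe the pushforward of the trivial Hodge module from this set: it is the convolution of a Rickard complex, and its associated graded is the extension of an explicit line bundle on an open part of the characteristic variety.

We give a short and direct proof of both statements, including the gradings and the weight filtration. The line bundle is generated by the symbols of the negative powers of a determinant, and the relations between these generators are read off from the classical Cayley identity.
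\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The pushforward from the transverse locus}
Fix $1 \le k \le N/2$ and let $X = \G(k,N) \times \G(N-k,N)$. The pairs $(V,V')$ with $V \cap V' \ne 0$ form a divisor $D$. If $j$ is the inclusion of its complement, then the pushforward under $j$ of the trivial Hodge module equips $M = \sO_X(*D)$ with a Hodge filtration and a weight filtration.

The main result of Cautis--Dodd--Kamnitzer \cite[Theorem 8.4 and Corollary 9.5]{CDK} has two parts. One says that the Rees module of $M$ is, up to a shift, the convolution $\sT$ of the Rickard complex of Chuang--Rouquier \cite{CR}, and that the partial convolutions give the weight filtration. The other says that
$$\gr M \cong R^0 f_* \sL$$
for an explicit line bundle $\sL$ on a locally closed subvariety $f: \fZ^o \to T^*X$. We reprove these as Theorems \ref{thm:rickard} and \ref{thm:gr} respectively.

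\subsection{Earlier work}
In \cite{CDK} the formula for $\gr M$ is deduced from the statement about $\sT$. This requires duality and base change for modules over the Rees algebra $\D_h$, a categorical $\fsl_2$ action on such modules, and the compatibility of $\gr$ with convolution. These reduce the problem to the Rickard complex of coherent sheaves from \cite{CKL}, whose convolution had been computed by Cautis \cite{C} and Cautis--Kamnitzer \cite{CK}.

Locally $D$ is the hypersurface of singular $k \times k$ matrices. In that setting Perlman--Raicu \cite{PR} determined both filtrations as filtrations by subrepresentations of $GL_k \times GL_k$. They use Raicu's characters of the simple equivariant $\D$-modules \cite{R} and the Littlewood--Richardson rule. L\H{o}rincz--Yang \cite{LY} recovered and generalized this by computing $V$-filtrations from $b$-functions. Starting from either description, one would still have to identify $\gr M$ as a sheaf on $T^*X$ and compare $M$ with the Rickard complex.

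\subsection{The Cayley identity and the associated graded}
Our observation is that it is enough to follow the $k+1$ functions $1, \det^{-1}, \dots, \det^{-k}$. Let $\sigma_s \in \gr M$ be the symbol of $\det^{-s}$ and write $(x,\xi)$ for a cotangent vector to the space of matrices. Taking symbols in the Cayley identity gives
$$(s \times s \text{ minor of } \xi) \cdot \sigma_s = \pm s! \, (\text{complementary minor of } x) \cdot \sigma_{s+1}.$$
The variety $\fZ^o$ is a chain of $k+1$ smooth components, and this relation glues trivial line bundles on consecutive components into $\sL$. By a general theorem of Saito, $\gr M$ is Cohen--Macaulay, so it is determined by its restriction to $\fZ^o$.

This proof of Theorem \ref{thm:gr} involves no kernels or categorical actions, no calculation of $V$-filtrations, and only one-dimensional representations need to be identified. Theorem \ref{thm:rickard} then follows because the pieces of the weight filtration can be assembled non-trivially in only one way. Besides standard facts about $\D$-modules and constructible sheaves, we use only the Cayley identity and the general properties of Hodge modules listed in section \ref{sec:mhm}. From \cite{CDK} we take the definition of the Rickard complex.

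Several ingredients are borrowed, although we include their proofs. The open set $\fZ^o$ and the idea of extending from it are due to Cautis \cite{C}. The conormal varieties were described by Strickland \cite{St}, and studying them along their codimension one intersections goes back to the microlocal calculus of \cite{SKKO}. Proposition \ref{prop:series} can be found in \cite{R}. Proposition \ref{prop:level} is contained in \cite{PR}, from which we also take two ideas: combining equivariance with the Cohen--Macaulay property, and bounding the jumps in weight from both sides. Proposition \ref{prop:terms} follows \cite{CDK} in using small resolutions of the kind introduced in \cite{Ze}.

\section{Mixed Hodge modules}\label{sec:mhm}

\subsection{Notation}
We work with left algebraic $\D$-modules on smooth complex varieties, and with the grading conventions of \cite{CDK}. For a filtered $\D_Y$-module $(L,F)$ we put $\Rees(L) = \bigoplus_p h^p F_pL$ and $\gr L = \bigoplus_p F_pL/F_{p-1}L$, with the $p$th summand in degree $2p$. We view $\gr L$ as a $\C^\times$-equivariant sheaf on $T^*Y$. The shift $\{m\}$ lowers degrees by $m$, and $\la m \ra = [m]\{-m\}$. The \emph{level} of a non-zero section $e$ of $L$ is the least $p$ with $e \in F_pL$, and its \emph{symbol} is its class in $F_pL/F_{p-1}L$.

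Put $d_a = a(N-a)$ and $d = d_k$, so that $\dim X = 2d$. The module $M = \sO_X(*D)$ underlies $j_* \Q^H_{X \setminus D}[2d]$, and the function $1$ has level $0$. We renumber the weight filtration so that $W_s \subset M$ is the part of weight at most $\dim X + s$.

\subsection{Results of Saito}
We use the following facts from \cite{Sa1,Sa2}.
\begin{itemize}
\item[(H1)] Morphisms of mixed Hodge modules are strict for $F$, so $\Rees$ and $\gr$ are exact. The subquotients $W_s/W_{s-1}$ are semisimple $\D$-modules. Pushforward commutes with isomorphisms, with restriction to open sets, and with taking the product with a smooth variety.
\item[(H2)] If $L \neq 0$ underlies a mixed Hodge module on $Y$, then $\gr L$ is Cohen--Macaulay of dimension $\dim Y$ \cite[5.1.13]{Sa1}. Hence it has no non-zero local section with support of smaller dimension, and its sections extend uniquely across closed sets of dimension at most $\dim Y - 2$.
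\item[(H3)] A polarizable pure Hodge module with strict support $Z$ is generically a variation of Hodge structure on $Z$, and is determined by this variation \cite[3.21]{Sa2}.
\item[(H4)] The filtered direct image of a polarizable pure Hodge module under a projective morphism is strict, and its cohomology underlies the direct image of Hodge modules \cite[5.3.1]{Sa1}.
\end{itemize}
We also recall the normalization for a smooth closed subvariety $Z \subset Y$ of codimension $c$. A rank one variation on $Z$ has some type $(m,m)$. Its direct image has weight $\dim Z + 2m$. The first non-zero step of the Hodge filtration is $F_p$ with $p = c-m$, and it consists of the sections killed by the ideal of $Z$. Thus
\begin{equation}\label{eq:weight}
\text{weight} - \dim Y = c - 2p.
\end{equation}

\section{The conormal varieties}\label{sec:geometry}

\subsection{Geometric setup}
Let $\phi: V \to \C^N/V'$ be the tautological map of rank $k$ bundles on $X$. Then $D = \{\det \phi = 0\}$, so
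\begin{equation}\label{eq:OD}
\sO_X(D) \cong \det(V)^{-1} \otimes \det(\C^N/V').
\end{equation}
For $0 \le s \le k$ the locus $Z_s$ where $\dim (V \cap V') = s$ is a $GL_N$-orbit of codimension $s^2$.

A covector at $V \in \G(k,N)$ is an $A \in \End(\C^N)$ with $\im A \subset V \subset \ker A$. Let $\fZ \subset T^*X$ be the scheme of covectors of the form $(A,-A)$. Up to this sign, it is the fibre product of the two cotangent bundles over $\End(\C^N)$. Define
$$\fZ_s = \{\rk A \le s \le \dim (V \cap V')\}, \qquad \fZ^o = \{\dim (V \cap V') \le \rk A + 1\}.$$
Here $\fZ_s \subset \fZ$ is closed, with its reduced structure, and $\fZ^o \subset \fZ$ is open. Put $\fZ^o_s = \fZ_s \cap \fZ^o$ and $\fD_s = \fZ^o_s \cap \fZ^o_{s+1}$, with $\fD_{-1} = \fD_k = \emptyset$. (In \cite{CDK}, $\fD_s$ is called $D^o_{s,+}$.)

\subsection{Reduction to matrices}\label{sec:charts}
Every point of $X$ has a neighbourhood $\Mat_k \times B$, with $B$ smooth, on which $\phi$ is the projection to $\Mat_k$ in suitable frames. Indeed, choose $\lambda: \C^N \to \C^k$ which is surjective on both of the given subspaces. For nearby $V'$ choose coordinates $\C^N = \C^k \oplus \C^{N-2k} \oplus \C^k$, depending algebraically on $V'$, in which the first projection has kernel $V'$ and the third is $\lambda$. The subspaces $V$ on which $\lambda$ is bijective are the graphs of the maps $(x,y): \C^k \to \C^k \oplus \C^{N-2k}$, and $\phi = x$.

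By (H1), on such a chart $(M,F,W)$ is pulled back from the corresponding object for $GL_k \subset \Mat_k$. The same holds for $\fZ$. Namely, $A$ factors through a map $\xi: \C^N/V' \to V$, the remaining equations on $A$ are $\phi\xi = 0$ and $\xi\phi = 0$, and the covector $(A,-A)$ is $\tr(\xi \, d\phi)$.

From here to the end of section \ref{sec:det} we therefore replace $X$ by $\Mat_k$, keeping the other notation. Thus $Z_s$ is the set of matrices of rank $k-s$, the symbol of $\partial_{ij} = \partial/\partial x_{ij}$ is $\xi_{ji}$, and
$$\fZ = \{(x,\xi) : x\xi = 0 = \xi x\}.$$
The subset $\fZ_s$ is given by $\rk x \le k-s$ and $\rk \xi \le s$, and $\fZ^o$ is given by $\rk x + \rk \xi \ge k-1$. The group $H = GL_k \times GL_k$ acts by $(x,\xi) \mapsto (g_1 x g_2^{-1}, g_2 \xi g_1^{-1})$. The symbols of the vector fields of its action on $\Mat_k$ span the equations of $\fZ$.

\subsection{A normal form}
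Given $x$, the matrix $\xi$ is an arbitrary map $\coker x \to \ker x$. So the $H$-orbits in $\fZ$ are indexed by the ranks $(a,b)$ of $x$ and $\xi$, and have dimension $k^2 - (k-a-b)^2$. Degenerating diagonal matrices shows that $\fZ_s$ is the closure of the orbit $(k-s,s)$. Hence the $\fZ_s$ are the irreducible components of $\fZ$, and $\fZ \setminus \fZ^o$ has codimension at least four. The complement of the open orbit in $\fZ_s^o$ consists of the orbits $\fD_s$ and $\fD_{s-1}$.

\begin{Lemma}\label{lem:node}
Each point of $\fD_s$ has a neighbourhood in $\fZ$ of the form $T \times \{uv = 0\}$, with $T$ smooth, on which
$$(x,\xi) = g \cdot \big(\diag(1_{k-s-1},u,0_s), \ \diag(0_{k-s-1},v,1_s)\big)$$
for a morphism $g: T \to H$. In particular, $\fZ^o$ is reduced and each $\fZ_s^o$ is smooth.
\end{Lemma}
\begin{proof}
After translating by $H$, the upper left block $\alpha$ of $x$ of size $k-s-1$ is invertible. On this open set we can write uniquely
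$$x = \begin{pmatrix} \alpha & 0 \\ \gamma & 1 \end{pmatrix} \begin{pmatrix} 1 & 0 \\ 0 & x' \end{pmatrix} \begin{pmatrix} 1 & \beta \\ 0 & 1 \end{pmatrix}.$$
Use the outer factors to move $x$ to $\diag(1,x')$. The equations of $\fZ$ then say that $\xi = \diag(0,\xi')$ with $x'\xi' = 0 = \xi' x'$, while $\alpha,\beta,\gamma$ are free. Repeat this with an invertible $s \times s$ block of $\xi'$. What is left is a pair of $1 \times 1$ matrices $u,v$ with $uv = 0$. The two branches are $\fZ_s = \{v=0\}$ and $\fZ_{s+1} = \{u=0\}$, and translates of these neighbourhoods cover $\fZ^o$.
\end{proof}

Let $\chi$ be the character by which $H$ acts on the function $\det x$.

\begin{Lemma}\label{lem:tau}
There is a rational function $\tau$ on $\fZ_s^o$, semi-invariant with character $\chi$, whose divisor is $\fD_s - \fD_{s-1}$.
\end{Lemma}
\begin{proof}
On the open orbit we have isomorphisms $\bar x: \C^k/\ker x \to \im x$ and $\bar\xi: \coker x \to \ker x$. The element $\tau = \det(\bar x) \otimes \det(\bar \xi^{-1})$ lies in the same determinant line as $\det x$, so it is a function with character $\chi$. In the coordinates of Lemma \ref{lem:node} it is a unit times $u$ near $\fD_s$, and a unit times $v^{-1}$ near $\fD_{s-1}$.
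\end{proof}

\section{Powers of the determinant}\label{sec:det}

Since $\Mat_k$ is affine, we identify sheaves with their global sections. Thus $M = \C[x_{ij}][\det^{-1}]$. Put
$$e_s = \det(x)^{-s}, \qquad M_s = \D e_s, \qquad L_s = M_s/M_{s-1} \qquad (s \ge 0, \ M_{-1} = 0).$$
Every $\D$-submodule of $M$ is $H$-stable because $H$ is connected, and every $F_pM$ is $H$-stable by (H1). As $GL_k$ is an orbit, the semi-invariants of character $\chi^{-s}$ in $M$ are the multiples of $e_s$. Complete reducibility therefore gives, for $H$-stable subspaces $M'' \subset M' \subset M$,
\begin{equation}\label{eq:one}
\chi^{-s} \text{ occurs in } M'/M'' \iff e_s \in M' \setminus M''.
\end{equation}

\subsection{The composition series}
The Cayley identity \cite[Theorem 2.1]{CSS} states that, for subsets $I,J \subset \{1,\dots,k\}$ of size $r$,
$$\det(\partial_{IJ}) \det(x)^a = \pm \, a(a+1) \cdots (a+r-1) \det(x_{I^cJ^c}) \det(x)^{a-1}.$$
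Taking $r = k$ shows that $e_{s+1} \in M_s$ for $s \ge k$, so $M = M_k$. Two other cases are
\begin{align}
\det(\partial_{IJ}) \, e_s &= 0 && \text{if } r = s+1, \label{eq:kill} \\
\det(\partial_{IJ}) \, e_s &= \pm s! \det(x_{I^cJ^c}) \, e_{s+1} && \text{if } r = s. \label{eq:step}
\end{align}

\begin{Proposition}\label{prop:series}
For $0 \le s \le k$ the module $L_s$ is simple, with characteristic cycle $[\fZ_s]$. The only non-zero submodules of $M$ are $M_0, \dots, M_k$.
\end{Proposition}
\begin{proof}
We first check that $L_s \ne 0$ for $1 \le s \le k$. Let $P$ be the upper left $s \times s$ minor of $(\partial_{ij})$. It kills $e_{s-1}$ by \eqref{eq:kill}, and $[P,\cdot\,]$ is locally nilpotent on $\D$ since it lowers the degree in $x$. So $P$ is locally nilpotent on $M_{s-1}$. On the other hand, $P$ commutes with restriction to the matrices $\diag(y,1_{k-s})$, and the Cayley identity for $y$ gives $P^m \det(y)^{-s} \ne 0$ for all $m$. Hence $e_s \notin M_{s-1}$.

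Filter $L_s$ by the order of operators applied to the generator $e_s$. As $e_s$ is semi-invariant, the associated graded is a quotient of $\sO_\fZ$. The class of $e_s$ is killed by the minors of $\partial$ of size $s+1$, by \eqref{eq:kill}, and by the minors of $x$ of size $k-s+1$, by \eqref{eq:step} for $s-1$. So this quotient is supported on $\fZ_s$. Since $\fZ$ is generically reduced and $L_s \ne 0$, the characteristic cycle is $[\fZ_s]$. This forces $L_s$ to be simple.

Finally, given a non-zero submodule $M'$, take $s$ minimal with $M' \subset M_s$. Then $M'$ surjects onto $L_s$, so $e_s \in M'$ by \eqref{eq:one}.
\end{proof}

Since the submodules form a chain, every non-zero semisimple subquotient of $M$ is simple. So by (H1) there are integers $w_0 < w_1 < \dots < w_k$ with $M_s = W_{w_s}$ and $M_{s-1} = W_{w_s - 1}$. In particular $L_s$ underlies a pure Hodge module. From now on $\gr$ always refers to the Hodge filtration.

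\subsection{The symbols}
Let $p_s$ be the level of $e_s$ in $M$ and let $\sigma_s \in \gr M_s \subset \gr M$ be its symbol. By \eqref{eq:one}, $\chi^{-s}$ does not occur in $F_{p_s-1}M_s$, and hence not in its quotient $F_{p_s-1}L_s$. So the class of $e_s$ in $L_s$ also has level $p_s$, and the image $\bar\sigma_s \in \gr L_s$ of $\sigma_s$ is non-zero. Note also that $\gr M$ is an $\sO_\fZ$-module, because the vector fields of $H$ preserve each $F_pM$.

\begin{Lemma}\label{lem:generate}
The restriction of $\gr L_s$ to $\fZ^o$ is a free $\sO_{\fZ_s^o}$-module with basis $\bar\sigma_s$.
\end{Lemma}
\begin{proof}
By Proposition \ref{prop:series} and (H2), $\gr L_s$ is a Cohen--Macaulay sheaf of rank one on the reduced variety $\fZ_s$. It is therefore a line bundle on the smooth open subset $\fZ^o_s$. The semi-invariant section $\bar\sigma_s$ can vanish there only along $\fD_s$ or $\fD_{s-1}$. In the first case $\tau^{-1}\bar\sigma_s$ is regular on $\fZ_s^o$, and in the second $\tau\bar\sigma_s$ is. By (H2) this section extends to $\fZ_s$. So $L_s$ contains either $\chi^{-s-1}$ with $s<k$, or $\chi^{-s+1}$ with $s>0$. Both contradict \eqref{eq:one}.
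\end{proof}

\begin{Proposition}\label{prop:level}
We have $p_s = \binom{s}{2}$ and $w_s = s$. In particular $W_s = M_s$.
\end{Proposition}
\begin{proof}
Near a general point of $Z_s$, the module $L_s$ is the direct image of a rank one variation of Hodge structure. The class of $e_s$ has level $p_s$ there, by Lemma \ref{lem:generate}. It is killed by the minors of $x$ of size $k-s+1$, which generate the ideal of $Z_s$. So $F_{p_s}$ is the first non-zero step, and \eqref{eq:weight} gives
$$w_s = s^2 - 2p_s.$$
Thus $w_{s+1} > w_s$ means that $p_{s+1} \le p_s + s$.

Conversely, the $s \times s$ minors of $\xi$ do not all vanish on $\fZ_s$. So for some $I,J$ the left side of \eqref{eq:step} has level exactly $p_s + s$, again by Lemma \ref{lem:generate}. The right side lies in $F_{p_{s+1}}M$. Hence $p_{s+1} = p_s + s$, and the claim follows from $p_0 = 0$.
\end{proof}

\begin{Proposition}\label{prop:glue}
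The restriction $\sL$ of $\gr M$ to $\fZ^o$ is a line bundle. The section $\sigma_s$ of $\sL|_{\fZ_s^o}$ has divisor of zeros $\fD_s$.
\end{Proposition}
\begin{proof}
Since $p_{s+1} = p_s + s$, taking symbols in \eqref{eq:step} gives
$$\det(\xi_{JI}) \, \sigma_s = \pm s! \det(x_{I^cJ^c}) \, \sigma_{s+1} \qquad (|I| = |J| = s).$$
In the coordinates of Lemma \ref{lem:node} the minors on the left generate the unit ideal and those on the right generate $(u)$. Hence
\begin{equation}\label{eq:glue}
\sO_\fZ \cdot \sigma_s = \sO_\fZ \cdot u \, \sigma_{s+1} \quad \text{ near } \fD_s.
\end{equation}
The sheaf $\gr M$ is filtered with subquotients $\gr L_s$. By Lemma \ref{lem:generate}, it is generated by $\sigma_s$ on the open orbit of $\fZ_s$, and by $\sigma_s$ and $\sigma_{s+1}$ near $\fD_s$. In the latter case $\sigma_{s+1}$ suffices, by \eqref{eq:glue}. So $\sL$ is locally cyclic with full support on the reduced scheme $\fZ^o$, which makes it a line bundle. We have seen that $\sigma_s$ generates it at each point of $\fZ_s^o \setminus \fD_s$, and \eqref{eq:glue} gives a simple zero along $\fD_s$.
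\end{proof}

\section{Associated graded of the pushforward}\label{sec:gr}

We return to $X = \G(k,N) \times \G(N-k,N)$. Let $f: \fZ^o \to T^*X$ be the inclusion, and let $\widetilde{\sO}_{\fZ_s}$ be the normalization of $\sO_{\fZ_s}$. On $T^*X$ define the equivariant line bundles
$$\Lambda_s = \det(V)^{-s} \otimes \det(\C^N/V')^s \{-s(s-1)\}.$$

\begin{Theorem}\label{thm:gr}
Up to isomorphism there is a unique $\C^\times$-equivariant line bundle $\sL$ on $\fZ^o$ with
$$\sL|_{\fZ_s^o} \cong \sO_{\fZ_s^o}(\fD_s) \otimes \Lambda_s \qquad (0 \le s \le k),$$
and $\gr M \cong R^0f_*\sL$. Moreover, $\gr W_s \subset \gr M$ is the subsheaf of sections supported on $\fZ_0 \cup \dots \cup \fZ_s$, and $\gr(W_s/W_{s-1}) \cong \widetilde{\sO}_{\fZ_s} \otimes \Lambda_s$.
\end{Theorem}
\begin{proof}
We apply section \ref{sec:det} in the charts of section \ref{sec:charts}, where $e_s$ is a generator of $\sO_X(sD)$. We find that $W_s = \D_X \cdot \sO_X(sD)$, that $\gr M$ restricts to a line bundle $\sL$ on $\fZ^o$, and that $\sO_X(sD) \subset F_{p_s}M$. Since $\fZ \setminus \fZ^o$ has codimension at least four, (H2) gives $\gr M \cong R^0f_*\sL$.

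By \eqref{eq:OD}, taking symbols defines a global equivariant map $\Lambda_s \to \gr W_s$, given in each chart by $\sigma_s$. Proposition \ref{prop:glue} now yields the formula for $\sL|_{\fZ_s^o}$. Likewise, Lemma \ref{lem:generate} and (H2) yield
$$\gr (W_s/W_{s-1}) \cong R^0f_*\sO_{\fZ_s^o} \otimes \Lambda_s = \widetilde{\sO}_{\fZ_s} \otimes \Lambda_s.$$
It follows that $\gr W_s$ is supported on $\fZ_0 \cup \dots \cup \fZ_s$, and that $\gr M/\gr W_s$ has no non-zero section supported there.

For uniqueness, suppose two line bundles are isomorphic on each $\fZ_s^o$. By Lemma \ref{lem:node} the isomorphisms glue provided they agree on each $\fD_s$, where a priori they differ by a unit. A point of $\fD_s$ is a pair $(V,V') \in Z_{s+1}$ with a rank $s$ map $\C^N/(V+V') \to V \cap V'$, so $SL_N$ acts transitively on $\fD_s$. Units on $SL_N$ are constant, hence so are units on $\fD_s$. Rescaling the isomorphisms one after another makes them agree.
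\end{proof}

\section{The Rickard complex}\label{sec:rickard}

\subsection{Kernels}
We recall the definitions from \cite{CDK}. Kernels are objects of the derived category of graded modules over $\D_{Y,h} = \Rees(\D_Y)$, where $Y$ is a product of two varieties. The functors $\int_p$ and $p^\dagger$ are defined as for $\D$-modules \cite{HTT}, using the Rees modules of the transfer bimodules. On any smooth $Y$, the symbol $\dotimes$ denotes the derived tensor product over $\sO_Y[h]$ shifted by $[-\dim Y]$. Convolution is
$$\sK' * \sK = \int_{p_{13}} p_{12}^\dagger \sK \dotimes p_{23}^\dagger \sK'.$$
For a smooth closed subvariety $i: Z \to Y$ put $\delta_{Z,h} = \int_i \Rees(\sO_Z)\{\dim Z\}$.

Let $C(a_0,\dots,a_m)$ be the variety of sequences of subspaces of $\C^N$, of dimensions $a_0, \dots, a_m$, in which consecutive terms are nested. It is an iterated Grassmannian bundle. We write $\pi$ for its projection to the first and last terms. Put
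$$\sK_{a,b} = \delta_{C(a,b),h}\la d_a \ra.$$
This is the kernel $\mathcal{E}^{(a-b)}$ if $a \ge b$, and $\mathcal{F}^{(b-a)}$ if $a \le b$. The Rickard complex is
$$\Theta^k\la -k \ra \to \dots \to \Theta^1 \la -1 \ra \to \Theta^0, \qquad \Theta^s = \sK_{s,N-k} * \sK_{k,s}.$$
The differential out of $\Theta^s \la -s \ra$ is $\theta_s = (q' * q) \circ (1 * \eta * 1)$, where
\begin{align*}
\eta &: \sK_{s,s} \to \sK_{s-1,s} * \sK_{s,s-1} \la N-2s+1 \ra, \\
q &: \sK_{s,s-1} * \sK_{k,s} \to \sK_{k,s-1} \la s-k \ra, \\
q' &: \sK_{s,N-k} * \sK_{s-1,s} \to \sK_{s-1,N-k} \la s+k-N \ra.
\end{align*}
Here $\eta$ is a unit of adjunction and $q,q'$ are projections onto direct summands. Both properties persist when we set $h=1$, so these maps are non-zero at $h=1$. This is all we will use about them.

A \emph{right convolution} of the complex is the last term $\sT = \sT_k$ of a sequence of objects with $\sT_0 = \Theta^0$ and exact triangles
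\begin{equation}\label{eq:postnikov}
\sT_{s-1} \to \sT_s \to \Theta^s\la -s \ra[s] \xrightarrow{\epsilon_s} \sT_{s-1}[1],
\end{equation}
where $\epsilon_s$ lifts $\theta_s[s]$ along the map $\sT_{s-1}[1] \to \Theta^{s-1}\la -s+1 \ra[s]$.

\begin{Theorem}\label{thm:rickard}
The Rickard complex has a right convolution. For every right convolution there is an isomorphism $\sT \cong \Rees(M)\{2d\}\la d \ra$, under which the sequence $\sT_0 \to \dots \to \sT_k$ is identified with the weight filtration $\Rees(W_s)\{2d\}\la d \ra$.
\end{Theorem}

In the notation of \cite{CDK}, $\Rees(M) = \mathsf{G}(j_*\sO_{Z_0,m})$ and $\Rees(M)\{2d\} = \mathsf{G}(j_*\delta_{Z_0,m})$. We will write
$$L_s = W_s/W_{s-1}, \qquad \sQ_s = \Rees(L_s), \qquad \sR_s = \Rees(W_s).$$
We also put $P_s = C(k,s,N-k)$ and denote its projection by $\pi_s: P_s \to X$.

\subsection{The terms}

\begin{Lemma}\label{lem:compose}
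We have $\sK_{b,c} * \sK_{a,b} \cong \int_{p_{13}} \delta_{C(a,b,c),h} \la d_a \ra$.
\end{Lemma}
\begin{proof}
If $Z \subset Y$ is smooth of codimension $r$, then $\delta_{Z,h}\{-\dim Z\}$ is the Rees module of the local cohomology sheaf $\mathcal{H}^r_Z(\sO_Y)$, with $F_p$ the part killed by $I_Z^{p+1}$. Locally it is the flat pullback, along equations $t: Y \to \C^r$ for $Z$, of the module $\C[h,\partial_t]$ supported at the origin. Hence $p^\dagger \delta_{Z,h} \cong \delta_{p^{-1}Z,h}\la m \ra$ for a projection $p$ of relative dimension $m$. If $Z$ and $Z'$ are transverse, then the cup product gives
$$\delta_{Z,h} \dotimes \delta_{Z',h} \cong \delta_{Z \cap Z',h}\la -\dim Y \ra,$$
since locally it is the flat pullback of $\C[h,\partial_t] \otimes^L_{\C[h]} \C[h,\partial_{t'}] = \C[h,\partial_t,\partial_{t'}]$. Now $p_{12}^{-1}C(a,b)$ and $p_{23}^{-1}C(b,c)$ are transverse, because once the middle subspace is fixed they impose conditions on different factors. The total shift is $(d_a + d_b) + (d_c + d_a) - (d_a+d_b+d_c) = d_a$.
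\end{proof}

\begin{Proposition}\label{prop:terms}
The Hodge module $L_s$ is a Tate twist of $\pi_{s*}\Q^H_{P_s}[\dim P_s]$, and $\Theta^s\la -s \ra[s] \cong \sQ_s\{2d\}\la d \ra$.
\end{Proposition}
\begin{proof}
The fibre of $\pi_s$ over $Z_t$ is $\G(s,t)$, and $2s(t-s) < t^2-s^2$ for $t>s$. So $\pi_s$ is a small resolution of $\overline{Z_s}$, and $\pi_{s*}\Q^H_{P_s}[\dim P_s]$ is the intersection cohomology module of $\overline{Z_s}$.

By Proposition \ref{prop:series}, $L_s$ is simple and restricts to a rank one local system on $Z_s$. This local system is trivial. That is clear if $s=0$. If $s>0$, the complement of $Z_s$ in the simply connected variety $P_s$ is a union of strata of codimension $t(t-s) \ge 2$, so $Z_s$ is simply connected. The first claim now follows from (H3).

By (H4), $\int_{p_{13}} \delta_{P_s,h} \cong \sQ_s\{m\}$ for some $m$. Near $Z_s$ the left side is $\delta_{Z_s,h}$, which starts in degree $s^2 - 2d$, whereas $\sQ_s$ starts in degree $2p_s = s^2-s$. So $m = 2d-s$, and we conclude by Lemma \ref{lem:compose}.
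\end{proof}

\subsection{The differentials}
In the next two lemmas we set $h=1$ and use the Riemann--Hilbert correspondence, which turns $\int_p$ and $p^\dagger$ into $p_*$ and $p^!$ \cite[Chapter 7]{HTT}. We then compute with Borel--Moore homology, in the manner of \cite[Chapter 8]{CG}. Let $\bD_P$ denote the dualizing complex of $P$. By base change, if $\pi: P \to Y$ is proper and $Z \subset Y$ is closed, then $H^{-m}_Z(Y,\pi_*\bD_P) = H^{BM}_m(\pi^{-1}Z)$.

\begin{Lemma}\label{lem:ext}
For $t<s$, the space $\Hom(\sQ_s,\sQ_t[1])$ is zero if $t<s-1$, and has dimension at most one if $t = s-1$.
\end{Lemma}
\begin{proof}
We first show that this space injects into $\Ext^1_{\D_X}(L_s,L_t)$. An extension of $\sQ_s$ by $\sQ_t$ has no $h$-torsion, so it comes from a strict exact sequence $0 \to L_t \to E \to L_s \to 0$ of modules with good filtrations. Suppose $\psi: L_s \to E$ is a $\D_X$-linear splitting, and take $m \ge 0$ minimal with $\psi(F_p) \subset F_{p+m}$ for all $p$. If $m>0$, then $\psi$ induces a non-zero map $\gr L_s \to \gr E$ with image in $\gr L_t$. This image is supported on $\fZ_s \cap \fZ_t$, contradicting (H2). So $m=0$ and the original extension splits.

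Next, $\Ext^1_{\D_X}(L_s,L_t)$ injects into the corresponding group on the open set $Z_0 \cup \dots \cup Z_s$. Indeed, both modules are simple and non-zero on this set, so any extension $E$ is the intermediate extension of its restriction. On this set $Z_s$ is closed, and the group is
$$\Hom\big(\C_{Z_s}[\dim Z_s], \ \pi_{t*}\bD_{P_t}[1-\dim Z_t]\big) = H^{BM}_{\dim Z_s + \dim Z_t - 1}(\pi_t^{-1}Z_s).$$
Finally, $\pi_t^{-1}Z_s$ is a $\G(t,s)$-bundle over $Z_s$, hence a connected manifold of real dimension $\dim Z_s + \dim Z_t - (s-t)^2$.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
The differential $\theta_s$ is non-zero for $1 \le s \le k$.
\end{Lemma}
\begin{proof}
At $h=1$, base change identifies $\sK_{a_{m-1},a_m} * \dots * \sK_{a_0,a_1}$ with the complex $\pi_*\bD_C[d_{a_0} - \dim C]$, where $C = C(a_0,\dots,a_m)$. Up to shift, its costalks are the homology groups of the fibres of $\pi$. We compute $\theta_s$ on costalks at a point $z = (V,V')$ of $Z_s$. Put $S = V \cap V'$. Then $\pi_s^{-1}(z)$ is a point, and $\pi_{s-1}^{-1}(z)$ is the projective space $\bP \cong \bP^{s-1}$ of hyperplanes $S' \subset S$.

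After an overall shift, $\eta$ becomes a non-zero map $\bD_\Delta[2s-2] \to \pi_*\bD_{C(s,s-1,s)}$, where $\Delta \subset \G(s,N)^2$ is the diagonal. Such maps form the top homology group of $\pi^{-1}\Delta$, which is a $\bP^{s-1}$-bundle over $\Delta$. So $\eta$ is a non-zero multiple of the fundamental class. On costalks at $(S,S)$ it sends the class of the point to a non-zero multiple of the class of the fibre $\bP$.

For any complex $K$ on $\G(s,N)^2$, base change identifies the costalk of $\sK_{s,N-k} * K * \sK_{k,s}$ at $z$, up to a fixed shift, with the cohomology of $K$ supported on $\G(s,V) \times \G(s,V')$. This receives a map from the costalk of $K$ at $(S,S)$, naturally in $K$. Therefore $1 * \eta * 1$ sends the class of the point $\pi_s^{-1}(z)$ to a non-zero multiple of the class of the cycle
$$\{(V,S,S',S,V') : S' \in \bP\}$$
in the fibre of $C(k,s,s-1,s,N-k)$ over $z$.

Similarly, $q$ becomes a non-zero element of
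$$\Hom(\pi_*\bD_{C(k,s,s-1)},\bD_{C(k,s-1)}) = H^0(C(k,s,s-1)) = \C.$$
So it is a non-zero multiple of proper pushforward in homology, and the same holds for $q'$. Thus, up to a non-zero scalar, $q' * q$ is pushforward along the map which forgets the two $s$-dimensional subspaces. This map takes the cycle above isomorphically onto $\pi_{s-1}^{-1}(z) = \bP$, whose fundamental class is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rickard}}
We drop the overall shift $\{2d\}\la d \ra$. By Proposition \ref{prop:terms} and Lemma \ref{lem:nonzero}, $\theta_s[s]$ is a non-zero map $\sQ_s \to \sQ_{s-1}[1]$. Consider
\begin{equation}\label{eq:lift}
\Hom(\sQ_s,\sR_{s-1}[1]) \to \Hom(\sQ_s,\sQ_{s-1}[1]).
\end{equation}
Lemma \ref{lem:ext} shows that $\Hom(\sQ_s,\sR_{s-2}[1]) = 0$, so this map is injective, and that its target has dimension at most one. The class of the extension $\sR_s$ maps to the class of $\sR_s/\sR_{s-2}$. The latter is non-zero, because by Proposition \ref{prop:series} the extension $W_s/W_{s-2}$ does not split on a slice $\Mat_k \times \{b\}$ of a chart. So \eqref{eq:lift} is an isomorphism, and its source is spanned by the class of $\sR_s$.

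We now argue by induction, starting from $\sT_0 = \sR_0$. Suppose that $\sT_{s-1}$ has been identified with $\sR_{s-1}$, in such a way that its map to $\sQ_{s-1}$ is a non-zero multiple of the projection. Then $\theta_s[s]$ has exactly one lift $\epsilon_s$, and this lift is a non-zero multiple of the class of $\sR_s$. Hence a triangle \eqref{eq:postnikov} exists, and any such triangle is isomorphic to
$$\sR_{s-1} \to \sR_s \to \sQ_s \to \sR_{s-1}[1]$$
by the given identification on the first term and a non-zero scalar on the third. This completes the induction. Since $\sR_k = \Rees(M)$, the theorem follows. \qed

\begin{Remark}
Theorems \ref{thm:gr} and \ref{thm:rickard} together give $\gr \sT \cong R^0f_*\sL\,[d]\{d\}$. In \cite{CDK} this description of $\gr \sT$ is an input, taken from \cite{C,CK}; here it is a consequence.
\end{Remark}

\end{document}
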